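# Vertex-sensitivity connectivity oracles from the light subtrees of one DFS tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of both oracle theorems of Long and Wang (2024), for vertex failures and for fully dynamic subgraph connectivity. Previous proofs of these bounds build a hierarchy of low-degree Steiner forests. For near-linear space they also invoke the data structure of Long and Saranurak. We need neither. Our only graph decomposition is one depth-first search tree, and our only imported tools are orthogonal range counting and, for the $n^\omega$ bound, matrix multiplication. The logarithmic factors in both update times also improve.

## 1. Introduction

We preprocess an undirected graph $G=(V,E)$ with $n$ vertices and $m$ edges, a partition $V=V_{\rm on}\cup V_{\rm off}$ with $n_{\rm off}=|V_{\rm off}|$, and an integer $d_\star$. An *update* is a set $D$ of $d\le d_\star$ vertices whose states are switched. A vertex is *live* if it is on after the update, and $G'$ is the subgraph induced by the live vertices. A *query* asks whether two live vertices are connected in $G'$. The case $V_{\rm off}=\emptyset$ is the *vertex-failure*, or *decremental*, problem.

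**Theorem 1.** There is a deterministic vertex-failure connectivity oracle with $O(d_\star m\log^3 n)$ preprocessing time, $O(m\log^3 n)$ space, $O(d^2\log^3 n)$ update time and $O(d)$ query time.

**Theorem 2.** Let $S=m(n_{\rm off}+d_\star)\log^2 n$. There is a deterministic oracle for the general problem with $O(m\log n+\min\{S,n^\omega\})$ preprocessing time, $O(\min\{S,n^2\})$ space, $O(d^2\log^2 n)$ update time and $O(d)$ query time. Preprocessing time $O(S)$ is achieved without fast matrix multiplication.

Here $O(n^\omega)$ is the time to multiply two $n\times n$ matrices. These theorems imply Theorems 1.1 and 1.2 of Long and Wang [LW24], including their versions with explicit logarithms. The conditional lower bounds in [LW24] are separate results, which we do not revisit.

### Previous results and proofs

Duan and Pettie [DP20] introduced the *low-degree hierarchy* and obtained deterministic update time $\tilde O(d^3)$ for vertex failures. Long and Saranurak [LS22] obtained $\tilde O(m)$ space and $d^2n^{o(1)}$ update time after $m^{1+o(1)}+\tilde O(d_\star m)$ preprocessing, or $\tilde O(d^2)$ update time after $\tilde O(mn)$ preprocessing. Kosinas [Kos23] gave a simple DFS-based oracle with $\tilde O(d_\star m)$ space and $\tilde O(d^4)$ update time. Hu, Kosinas and Polak [HKP23] extended it to the general problem.

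The closest results are below. All have query time $O(d)$, and we omit $O(\cdot)$.

| | Preprocessing | Space | Update |
|---|---|---|---|
| Failures, [LW24] | $m^{1+o(1)}+d_\star m\log^3n$ | $m\log^3n$ | $d^2(\log^7n+\log^5n\log^4d)$ |
| Failures, [BFSW26] | $d_\star m\log^3n$ | $m\log^3n$ | $d^2\log^3n\log^4(d\log n)$ |
| **Theorem 1** | $d_\star m\log^3n$ | $m\log^3n$ | $d^2\log^3n$ |
| General, [LW24] | $m^{1+o(1)}+\min\{S,n^\omega\log^2n\}$ | $\min\{S,n^2\}$ | $d^2\log^7n$ |
| **Theorem 2** | $m\log n+\min\{S,n^\omega\}$ | $\min\{S,n^2\}$ | $d^2\log^2n$ |

Long and Wang construct the hierarchy using approximate vertex-capacitated maximum flow, a cut-matching game and a recursive Steiner forest decomposition. The simplest previous proof we know is that of Bhattacharya, Farokhnejad, Saranurak and Wang [BFSW26], who instead construct it by iterating a greedy Steiner forest algorithm. Both papers then obtain the vertex-failure theorem by plugging their hierarchy into [LS22]. That step imports a multilevel segment-based sparsifier, its repair procedure, and a Borůvka algorithm with batched adjacency queries.

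### What is new

We simplify all three parts of this argument.

1. **No hierarchy is constructed.** It suffices to store the neighborhoods of the *light* subtrees of one DFS tree (Section 2).
2. **There are no Borůvka phases.** An ordinary graph search with one tree of vector sums finds the components (Section 3). Theorem 2 follows directly (Section 4).
3. **The sparsifier is one greedy pass and a binary heap layout.** This gives Theorem 1 without using any result of [LS22] (Section 5).

Several ideas are inherited:

- Splitting a DFS tree into intervals and hanging subtrees, and the query procedure, follow [Kos23].
- Light children come from Sleator and Tarjan [ST83]. Baswana, Gupta and Tulsyan [BGT19] used them for fault-tolerant DFS.
- Counting artificial edges and subtracting the invalid ones is from [DP20].
- Product sets $A\times B$, binary search on summed counts, and repair through witness pairs with three-dimensional counting are ideas of [LS22], partly building on [DP20].
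- Putting the off-vertices into $B$ is from [LW24].
- Recognizing the first element of a list in an interval by its predecessor is a standard device in colored range counting [GJS95].

### Conventions and tools

We use a word RAM with $\Theta(\log n)$-bit words and measure space in words. We assume $d\ge1$ and, as usual, that there are no isolated vertices, so $n=O(m)$. Logarithms are binary. We use two deterministic data structures.

**(R2)** For $N$ weighted points in the plane, a range tree with prefix sums returns the total weight in an axis-parallel rectangle in $O(\log^2N)$ time. It takes $O(N\log N)$ space and construction time [Ben80].

**(R3)** For a multiset of $N$ points in three dimensions, the points in an axis-parallel box can be counted in $O(\log^2N)$ time, with $O(N\log N)$ space and $O(N\log^2N)$ construction time.

For (R3), take a balanced tree on one coordinate. At each node store Chazelle's planar counting structure, which has linear space, logarithmic query time and $O(N\log N)$ construction time [Cha88]. A plain three-dimensional range tree costs one more logarithm and would suffice for the $\tilde O$ bounds.

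## 2. Reduction to $O(d)$ intervals

### Preprocessing

Add a new on-vertex $r$ adjacent to all on-vertices, and include $r$ in every update. This leaves $G'$ unchanged and changes the parameters by constant factors. From now on $n,m,d,d_\star$ refer to the new instance.

Let $T$ be a DFS tree of $G[V_{\rm on}]$ rooted at $r$. Identify $V$ with $\{1,\dots,n\}$, listing the on-vertices in preorder and then the off-vertices. Every vertex counts as its own ancestor and descendant. The set $T_c$ of descendants of $c$ is an interval.

A child $c$ of $f$ is *light* if $|T_c|\le |T_f|/2$, and *heavy* otherwise. Each vertex has at most one heavy child and at most $\log n$ light ancestors. For light $c$, define
$$A_c=\{a\in V\setminus T_c:\ a\text{ has a neighbor in }T_c\}.$$
A DFS tree has no cross edges, so **every on-vertex in $A_c$ is a proper ancestor of $c$.**

To compute these sets, go through the vertices $a$ in increasing order. For each on-neighbor $v$ of $a$ and each light ancestor $c$ of $v$ with $a\notin T_c$, append $a$ to $A_c$ unless it is already last. This produces sorted arrays in $O(m\log n)$ time, and shows that
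$$\sum_c|A_c|\le 2m\log n. \tag{1}$$

We store the arrays $A_c$ and, for each light $c$ and each off-vertex, a bit recording its membership in $A_c$. For each on-vertex we store its subtree interval, its heavy child, and its light ancestors in top-down order. All this takes $O(m\log n+n\,n_{\rm off})$ time and space. The space is also $O(n^2)$.

Given a proper ancestor $f$ of $u$, we can now find the child of $f$ toward $u$ in constant time. It is either the heavy child of $f$ or the $(\ell+1)$-st light ancestor of $u$, where $\ell$ is the number of light ancestors of $f$.

### After an update

Call the vertices of $F=D\cap V_{\rm on}$ *failed*. A light vertex $c$ is *hit* if $T_c\cap F\ne\emptyset$, and *intact* otherwise. There are at most $d\log n$ hit vertices. We list and mark them, and mark $D$, in $O(d\log n)$ time.

If $c$ is an intact light vertex whose parent has failed, we call $c$ and $T_c$ *hanging*. Each hanging subtree is a component of $T-F$. Let $U$ be the set of live vertices outside all hanging subtrees.

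**Lemma 3.** If $c$ is hanging, every live vertex of $A_c$ lies in $U$. In $O(d^2)$ time we can partition $U$ into at most $3d$ intervals, called *blocks*, each contained in one component of $G'$.

*Proof.* Let $c$ be hanging. A vertex of $A_c$ is either an off-vertex or an ancestor of the failed parent of $c$. In neither case can it lie in a hanging subtree. This proves the first statement.

Since $r\in F$, the top vertex $c$ of any component of $T-F$ has a failed parent. If the component is not hanging, then either $c$ is heavy or the component contains the parent of a failed vertex. Each case occurs at most $|F|$ times.

The component equals the interval $T_c$ minus the intervals $T_f$ of the failed vertices $f$ whose parents it contains. Each $f$ is used for at most one component. So the non-hanging components split into at most $2|F|+|F|$ intervals. Add a singleton block for each vertex of $D\cap V_{\rm off}$.

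To find the top vertices, take the heavy child of each failed vertex. For each failed $f\ne r$, also take the child toward $f$ of its nearest failed proper ancestor. Discard failed vertices and duplicates. Each nearest ancestor, and each component's list of intervals, is found by one scan of the sorted set $F$. ∎

Call a graph $H$ on the blocks *valid* if it has the following properties.

- **(a)** If $IJ$ is an edge of $H$, then $G$ has an edge between $I$ and $J$, or $A_c$ meets both $I$ and $J$ for some intact $c$.
- **(b)** Distinct blocks joined by an edge of $G$ are adjacent in $H$.
- **(c)** For each hanging $c$, the blocks meeting $A_c$ lie in one component of $H$.

**Lemma 4.** Given the components of a valid graph $H$, a query takes $O(d)$ time.

*Proof.* We first show that two blocks are connected in $H$ exactly when they are connected in $G'$. For intact $c$, the set $T_c$ is live and connected, so (a) gives one direction. Conversely, consider a path in $G'$ with both ends in $U$. Whenever it leaves $U$, it enters a hanging $T_c$ from $A_c$. Its next vertex outside $T_c$ is again in $A_c$, and hence in $U$ by Lemma 3. So (b) and (c) turn the path into a walk in $H$.

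Now let $u,v$ be a query. If $u\notin U$, then $u$ lies in a hanging $T_c$, where $c$ is the child toward $u$ of its deepest failed ancestor. We find $c$ by scanning $F$.

Look for a live vertex of $A_c$ by inspecting its first $d+1$ entries and the membership bits of $D\cap V_{\rm off}$. This finds one if one exists, because on-vertices come first and at most $d$ of them fail. If there is none, $T_c$ is a component of $G'$, and we answer whether $v\in T_c$. Otherwise replace $u$ by the vertex found, which is connected to $u$ and lies in $U$.

Treat $v$ in the same way. Finally, scan the blocks to locate both vertices, and compare their components in $H$. ∎

It remains to find the components of some valid graph during the update.

## 3. Searching an implicit graph

For a nonnegative $k\times k$ matrix $w$, let $H(w)$ be the graph in which distinct $i,j$ are adjacent when $w_{ij}+w_{ji}>0$.

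**Lemma 5.** Suppose a nonnegative matrix is given as $w=C+\sum_{s=1}^h\alpha_s\beta_s^{\top}$, where the matrix $C$ and the vectors $\alpha_s,\beta_s$ have $O(\log n)$-bit integer entries of either sign. Then the components of $H(w)$ can be found in $O(k(k+h)\log 2k)$ time.

*Proof.* Replacing $w$ by $w+w^\top$ doubles $h$, so assume $w$ is symmetric. Then $w_{ij}=\langle p_i,q_j\rangle$, where
$$p_i=(\text{row }i\text{ of }C,\ \alpha_1(i),\dots,\alpha_h(i)),\qquad q_j=(j\text{-th unit vector},\ \beta_1(j),\dots,\beta_h(j)).$$

Run a graph search on $H(w)$. Keep a balanced binary tree with leaves $1,\dots,k$, in which each node stores the sum of $q_j$ over the unvisited leaves $j$ below it. Since $w\ge0$, the inner product of $p_i$ with this sum is positive exactly when $i$ has an unvisited neighbor below that node.

Thus, for a visited $i$, one descent finds an unvisited neighbor or shows that there is none. Marking $j$ visited subtracts $q_j$ along one path. Each operation takes $O((k+h)\log2k)$ time, and the whole search uses $O(k)$ operations. Initialization takes $O(k(k+h))$ time. ∎

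We will always have $k\le3d$ and $h=O(d\log n)$, so the search costs $O(d^2\log^2n)$.

## 4. Proof of Theorem 2

For light $c$, let $B_c$ consist of all off-vertices of $A_c$ and its first $d_\star+1$ on-vertices, or all of them if there are fewer. At most $d_\star$ vertices fail, so
$$\text{if }A_c\text{ contains a live vertex, then so does }B_c. \tag{2}$$

For blocks $I,J$, let $e(I,J)$ count the pairs $(a,b)\in I\times J$ with $ab\in E$. Put
$$w(I,J)=e(I,J)+\sum_{c\text{ intact}}|A_c\cap I|\,|B_c\cap J|.$$

The graph $H(w)$ is valid. Properties (a) and (b) are immediate. For (c), suppose some block meets $A_c$. By (2) and Lemma 3, some block $J$ meets $B_c$. Every other block meeting $A_c$ is adjacent to $J$.

**Preprocessing.** Define the $n\times n$ matrix
$$W(a,b)=[ab\in E]+\#\{c\text{ light}:\ (a,b)\in A_c\times B_c\}.$$
By (1), it is a sum of $O(S/\log n)$ unit entries. If $S\le n^2$, store these in (R2), using $O(S)$ time and space.

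Otherwise store the two-dimensional prefix sums of $W$ in $O(n^2)$ space. We can compute $W$ by enumeration in $O(S)$ time. We can also compute it in $O(n^\omega)$ time, because its second term is the product of the 0/1 matrices $([a\in A_c])_{a,c}$ and $([b\in B_c])_{c,b}$, and there are fewer than $n$ light vertices. Adding the costs from Section 2 gives the stated bounds.

**Update.** We have
$$w(I,J)=\sum_{(a,b)\in I\times J}W(a,b)\;-\sum_{c\text{ hit}}|A_c\cap I|\,|B_c\cap J|.$$
The first term is an explicit matrix, obtained from $O(d^2)$ rectangle queries. The second is a sum of at most $d\log n$ rank-one matrices, whose vectors are obtained from $O(d^2\log n)$ binary searches. Lemma 5 now finds the components of $H(w)$. The total time is $O(d^2\log^2n)$, and Lemma 4 answers the queries. ∎

## 5. Proof of Theorem 1

Now $V_{\rm off}=\emptyset$. If $d_\star\le\log n$, Theorem 2 already gives the required bounds, so assume $d_\star>\log n$.

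We keep the sets $B_c$. The only obstacle is that $W$ may have too many nonzero entries. We will let each member of each $A_c$ create at most one such entry.

### Claiming pairs

Initially every ordered pair of vertices, including each pair $(a,a)$, is unclaimed. Process the light vertices $c$ one at a time.

> Set $X_c=\emptyset$ and scan $A_c\times B_c$. If the current pair is unclaimed and has an endpoint outside $X_c$, choose one such endpoint $x$, add $x$ to $X_c$, and let $(c,x)$ *claim* the pair.

Each $(c,x)$ with $x\in X_c$ claims exactly one pair, and no pair is claimed twice. By (1), only $O(m\log n)$ pairs are claimed. Define
$$P_c=(A_c\times B_c)\setminus(X_c\times X_c).$$

Every pair in $P_c$ is claimed. Indeed, it had an endpoint outside $X_c$ when it was scanned, so it was claimed then or earlier. Consequently
$$W'(a,b)=[ab\in E]+\#\{c\text{ light}:\ (a,b)\in P_c\}$$
has only $O(m\log n)$ nonzero entries. We store it in (R2).

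### Reconnecting $X_c$

We have discarded only pairs inside $X_c$, so it remains to connect the live vertices of $X_c$.

Write $X_c=\{x_1<\dots<x_t\}$ and set $x_0=0$. Let $Z_c(i)$ be the set of endpoints of the pair claimed by $(c,x_i)$. Then $x_i\in Z_c(i)\subseteq A_c$ and $|Z_c(i)|\le2$.

Arrange the indices $1,\dots,t$ as a binary heap, so that the parent of $i>1$ is $\lfloor i/2\rfloor$. Define the *links* of $x_i$ by
$$L_c(i)=Z_c(i)\cup Z_c(\lfloor i/2\rfloor)\cup Z_c(\lfloor i/4\rfloor)\cup\dots\cup Z_c(1).$$
This set has $O(\log n)$ vertices. After an update we use two kinds of edges between blocks.

**Link edges.** In each block, only the first vertex of $X_c$ uses its links. This will keep subtraction cheap. Formally, put $\lambda_c(I,J)=|L_c(i)\cap J|$ if $x_i=\min(X_c\cap I)$, and put $\lambda_c(I,J)=0$ if $X_c\cap I=\emptyset$.

During preprocessing, store in (R3) a point $(x_{i-1},x_i,y)$ for every light $c$, every index $i$ and every $y\in L_c(i)$. There are $O(m\log^2n)$ points. We have $x_i=\min(X_c\cap I)$ exactly when $x_i\in I$ and $x_{i-1}<\min I$. Therefore
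$$\sum_{c\text{ light}}\lambda_c(I,J)=\#\{\text{stored points in }[0,\min I-1]\times I\times J\}. \tag{3}$$

**Repair edges.** Call index $i$ of $c$ *dead* if $Z_c(i)\subseteq D$. Distinct dead indices have claimed distinct pairs of $D\times D$. Hence **there are at most $d^2$ dead indices over all $c$.**

For intact $c$, let $R_c$ be the union of $Z_c(j)$ over all heap children $j$ of its dead indices. Join the blocks meeting $R_c$ by a path. Let $\rho(I,J)$ count the resulting edges between $I$ and $J$, over all intact $c$. Note that $\sum_c|R_c|\le4d^2$.

Now define
$$w'(I,J)=e(I,J)+\rho(I,J)+\sum_{c\text{ intact}}\Big(|P_c\cap(I\times J)|+\lambda_c(I,J)\Big).$$

**Lemma 6.** The graph $H(w')$ is valid.

*Proof.* All terms are nonnegative, which gives (b). Every edge contributed by an intact $c$ joins blocks meeting $A_c$, which gives (a).

For (c), fix a hanging $c$. By Lemma 3, every live vertex of $A_c$ lies in a block. For two such vertices, write $a\approx b$ if their blocks are connected in $H(w')$.

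We first show that all live vertices of $X_c$ are equivalent. It suffices to consider those $x_i$ that are the first vertex of $X_c$ in their block. The index $i$ is not dead, since $x_i\in Z_c(i)$. Let $j$ be the first non-dead index on the heap path from $1$ to $i$, and let $y$ be the smallest live vertex of $Z_c(j)$. Then $y\in L_c(i)$, so $x_i\approx y$.

- If index $1$ is not dead, then $j=1$, and $y$ is the same vertex for every $i$.
- If index $1$ is dead, then $j$ has a dead parent, so $y\in R_c$. The repair edges make all these vertices $y$ equivalent.

In both cases all live vertices of $X_c$ are equivalent.

Finally, if $A_c$ has a live vertex, fix a live $b\in B_c$ using (2). For every live $a\in A_c$, either $(a,b)\in P_c$ or both $a$ and $b$ lie in $X_c$. Either way $a\approx b$. ∎

### Costs

**Preprocessing and space.** Keep the claimed pairs in a balanced search tree. With each pair, record the $c$ and the index that claimed it. Claiming the pairs, and a second scan to compute $W'$, take $O(d_\star m\log^2n)$ time by (1).

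The structure (R2) takes $O(m\log^2n)$ time and space. The structure (R3) takes $O(m\log^4n)$ time and $O(m\log^3n)$ space. Since $d_\star>\log n$, the total time is $O(d_\star m\log^3n)$.

**Update.** We put $w'$ in the form required by Lemma 5.

1. Look up all pairs of $D\times D$ to find the dead indices. Group them by $c$ and form $\rho$, locating vertices among the sorted blocks by binary search. This takes $O(d^2\log n)$ time.
2. For each pair of blocks, add the sum of $W'$ over $I\times J$ and the count (3). This takes $O(d^2\log^2n)$ time. The result is $w'$ plus the contributions of the hit vertices.
3. Subtract $\lambda_c$ for each hit $c$. To do so, for each block $I$ find $\min(X_c\cap I)$ and locate its $O(\log n)$ links among the blocks. There are $O(d^2\log n)$ pairs $(c,I)$, so this takes $O(d^2\log^3n)$ time.
4. The remaining contribution of a hit $c$ is
$$|P_c\cap(I\times J)|=|A_c\cap I|\,|B_c\cap J|-|X_c\cap I|\,|X_c\cap B_c\cap J|.$$
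We subtract it implicitly, as two rank-one terms. Binary searches in the sorted arrays $A_c$, $B_c$, $X_c$ and $X_c\cap B_c$ give all the vectors in $O(d^2\log^2n)$ time.

Lemma 5 finds the components of $H(w')$, so the update takes $O(d^2\log^3n)$ time in total. By Lemmas 6 and 4, each query takes $O(d)$ time. ∎
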